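# Protecting the Diagonal Clifford Hierarchy at Additive Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Up to a gate of lower level, a $k$-qubit diagonal gate $U$ at level $l$ of the Clifford hierarchy is a product of $\tau(U)$ rotations $Z^{1/2^{l-1}}$ applied to parities. For $l=3$ this is the $T$-count. A CSS code on which the transversal rotation induces $U$ needs at least $\tau(U)$ qubits, and known general constructions of distance $d\ge3$ lose at least a constant factor against this bound.

We show that the cost of distance is additive, and we determine its order. For fixed $l\ge3$, every $U$ is induced exactly on a code of distance $d$ and length
$$\tau(U)+O\big(k^{l-2}\min\{k,\,1+(d-2)\log k\}+d\big).$$
For every $k$ and $d$, the additive term is optimal in the worst case up to a constant factor, even if arbitrary physical angles and lower-level corrections are allowed. For almost every target and $d=o(k/\log k)$, the length is $(1+o(1))\tau(U)$. In the same range of distances, one code of asymptotically optimal length $(1+o(1))k^l/l!$ realizes all diagonal gates at level $l$.

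## 1 Introduction

Transversal gates act on encoded information without spreading errors. The diagonal gates of the Clifford hierarchy [2, 3] are the natural targets for such gates, and they include $T$, controlled-Phase and CC$Z$. We write $R_l=Z^{1/2^{l-1}}$ for the basic rotation at level $l$, and we ask for the shortest CSS code of distance $d$ on which $R_l^{\otimes n}$ induces a given target $U$.

Hu, Liang and Calderbank [1] synthesize such codes by concatenating, removing $Z$-stabilizers, and adding $X$-stabilizers. Their last step restores distance, but it is admissible only when half the generator coefficients of the trivial syndrome vanish. They give no length bound for a general target. Webster, Quintavalle and Bartlett [4] reach arbitrary targets from toric codes, and Reddy and Kashyap [5] do so by appending qubits to a given code.

The benchmark for length is the rotation count $\tau(U)$, which is the cost with no protection at all. San-José [6] and Meiburg [8] constructed asymptotically good codes with addressable transversal $R_l$, as did Lin, Wu and Cheng [7] for $l=3$. Assigning one of their logical qubits to each rotation gives, to our knowledge, the best previous asymptotic bound for a general target. It multiplies $\tau(U)$ by a large constant: the explicit rate for $T$ in [8] is about $2\times10^{-5}$.

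The work closest to ours is the synthillation protocol of Campbell and Howard [9], which has length $\tau(U)+O(k)$ for $l=3$ and $d=2$. They run an $X$-stabilizer through an optimal decomposition of $U$ and repair the resulting phase error, which is cheap because it has lower degree. Our construction starts from their idea.

Let $N_d(U)$ be the least length of a CSS code of distance at least $d$ on which $R_l^{\otimes n}$ induces $U$. For $k,d\ge2$ set
$$\Lambda=\min\{k,\ 1+(d-2)\log k\}.$$
Our main result (Corollary 11) is that, for fixed $l\ge3$,
$$\max_U\big(N_d(U)-\tau(U)\big)=\Theta\big(k^{l-2}\Lambda+d\big). \tag{1}$$
The paper has three parts.

1. **Adding $X$-stabilizers.** We add enough stabilizers to reach distance $d$, whether or not they are admissible, and cancel their phase error on a short auxiliary block (Theorem 4). For $l=3$ and $d\ge3$ the length is $\tau(U)+O(kd\log k)$. For almost every target, distance $o(k/\log k)$ is asymptotically free.

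2. **Realizing a whole level.** Koh et al. [10, Theorem 17] showed that a stabilizer code realizing all diagonal gates at level $l$ by single-qubit diagonal gates has length at least $\sum_{e=1}^l\binom ke$, with equality possible at distance one. We meet this bound asymptotically at any distance $o(k/\log k)$ (Theorem 6).

3. **Bounding the length from below.** When $\tau$ is small compared with $k^{l-2}\Lambda$, a random product of $\tau$ rotations needs nearly $2\tau$ qubits (Theorem 7). This proves that the additive term cannot be improved.

Section 2 fixes notation and collects background. Section 3 gives the constructions, and Section 4 gives the lower bound.

## 2 Preliminaries and Notation

The level $l\ge3$ is fixed, and implied constants may depend on it. Logarithms are to base 2. We write $[m]=\{1,\dots,m\}$ and $x^I=\prod_{i\in I}x_i$.

### 2.1 The Diagonal Clifford Hierarchy

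Let $\mathcal P_l(k)$ be the group of functions $P:\mathbb F_2^k\to\mathbb Z_{2^l}$ of the form
$$P(x)=\sum_{1\le|I|\le l}2^{|I|-1}c_I\,x^I,\qquad c_I\in\mathbb Z .$$
Up to global phase, the diagonal gates at level $l$ are exactly the gates $U|x\rangle=e^{2\pi\imath P(x)/2^l}|x\rangle$ with $P\in\mathcal P_l(k)$ [3]. The *signature* of $P$, or of $U$, is $\sigma=(c_I\bmod2)_{1\le|I|\le l}$. It vanishes if and only if $P\in2\mathcal P_{l-1}(k)$.

Let $[a\cdot x]\in\{0,1\}$ denote a parity, regarded as an integer. Then
$$[a\cdot x]=\sum_{I\neq\emptyset}(-2)^{|I|-1}a^Ix^I,\qquad 2^{|I|-1}x^I=\sum_{\emptyset\ne J\subseteq I}(-1)^{|J|-1}\Big(\bigoplus_{i\in J}x_i\Big). \tag{2}$$
So parities generate $\mathcal P_l(k)$, and affine substitutions preserve the level up to an additive constant. The parity $[a\cdot x]$ has signature $v(a)=(a^I)_{1\le|I|\le l}$.

### 2.2 The Rotation Count

The *rotation count* $\tau(U)$ is the least $\tau$ such that $\sigma(U)=v(a_1)+\dots+v(a_\tau)$. For $l=3$ it is the $T$-count over CNOT, Phase and $T$ gates [11]. Part (a) below is a covering bound of the type proved by Cohen and Litsyn [12]. Its proof uses the translation step familiar from $T$-count optimization [13].

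**Lemma 1.**

(a) $\tau(U)\le\sum_{e=0}^{l-1}\binom ke$.

(b) Every $P\in\mathcal P_l(k)$ is an integer combination of $O(k^{l-1})$ parities.

(c) Let $E(x,r)\in\mathcal P_l(k+D)$ with $E(x,0)\in2\mathcal P_{l-1}(k)$. Then $E$ is an integer combination of $O((D+1)(k+D)^{l-2})$ parities.

*Proof.* The proofs of (a) and (b) apply at every level $l\ge1$.

If a decomposition has more terms than the bound in (a), the vectors $(a_j^I)_{|I|\le l-1}$ sum to zero over some nonempty set of indices. Add one $a_j$ from this set to all the vectors $a_{j'}$ in the set. Each entry of $v(a_{j'})$ changes by a polynomial in $a_{j'}$ of degree less than $l$, so the sum is unchanged. One term has become $v(0)=0$ and can be dropped. This proves (a).

Subtracting these parities from $P$ leaves an element of $2\mathcal P_{l-1}$, so (b) follows by induction on $l$.

For (c), sort the monomials by their last $r$-variable:
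$$E(x,r)=E(x,0)+\sum_{i=1}^D\big(c_ir_i+2r_iQ_i(x,r_1,\dots,r_{i-1})\big),\qquad Q_i\in\mathcal P_{l-1}.$$
Apply (b) at level $l-1$ to $E(x,0)/2$ and to each $Q_i$. Then use $2r_iz=r_i+z-(r_i\oplus z)$ for each parity $z$. ∎

### 2.3 CSS Codes

A CSS code is given by binary codes $\mathcal C_2\subset\mathcal C_1$ and a vector $y$ that records the signs of the $Z$-stabilizers. Let the rows of $H$ be a basis of $\mathcal C_2$, and let the $k$ rows of $G$ extend it to a basis of $\mathcal C_1$. The logical state $|x\rangle$ is the uniform superposition of the strings $y\oplus xG\oplus rH$ over all $r$. A diagonal gate induces $U$ if and only if it gives each such string the phase that $U$ gives $x$, up to a global phase.

Write $p_j$ and $s_j$ for the $j$th columns of $G$ and $H$. The $Z$-distance is at least $d$ if and only if the following holds.

> **(Z)** Whenever the $s_j$ sum to zero over fewer than $d$ indices, the $p_j$ sum to zero over the same indices.

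The gate $R_l^{\otimes n}$ can only induce the signature $\sum_jv(p_j)$, so $N_d(U)\ge\tau(U)$. The same bound holds for every tensor product of powers of $R_l$. We prove our lower bound in a more generous model.

**Definition 2.** A *relaxed realization* of $U$ is a CSS code together with a gate $V\cdot\bigotimes_j\mathrm{diag}(1,e^{2\pi\imath\theta_j})$ that induces $U$. Here the $\theta_j$ are arbitrary reals, and $V$ is any $n$-qubit diagonal gate at level $l-1$. Let $N'_d(U)$ be the least length of a relaxed realization with $Z$-distance at least $d$.

Clearly $N'_d(U)\le N_d(U)$. The model also covers arbitrary tensor products of single-qubit unitaries, since any diagonal logical gate that they induce on a CSS code is also induced by single-qubit diagonal gates [18, Theorem 1].

### 2.4 The Auxiliary Block

The next lemma is the existence of good addressable codes, due to [6, 8], in the form we need. We include a short proof. It follows their use of reserved evaluation points, and handles the phases with Witt vectors of functions, as in [15].

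**Lemma 3.** For all $M,d\ge1$ there are a binary linear code $\mathcal A$ of length $O(M+d)$ and a linear map $\zeta:\mathcal A\to\mathbb F_2^M$ with these properties.

- (A1) Every nonzero word has weight at least $d$.
- (A2) Given $z\in\mathbb F_2^M$ and fewer than $d$ coordinates, some word $w$ with $\zeta(w)=z$ vanishes on those coordinates.
- (A3) There are integers $\lambda_{ij}$ with $\sum_j\lambda_{ij}w_j\equiv\zeta_i(w)\pmod{2^l}$ for all $i$ and all $w\in\mathcal A$.

*Proof.* Let $\Delta=2^{l+1}$ and $q=\Delta^2$, and let $\Gamma$ be the least power of $\Delta$ with $\Gamma\ge M+d$. The Garcia–Stichtenoth tower [14] contains a function field over $\mathbb F_q$ of genus less than $\Gamma$ with at least $(\Delta-1)\Gamma$ rational places. Choose distinct rational places $\infty,\mathfrak q_1,\dots,\mathfrak q_M$, and a set $\Omega$ of $(\Delta-2)\Gamma$ others.

Consider the functions $f\in\mathcal L(3\Gamma\infty)$ with every $f(\mathfrak q_i)\in\mathbb F_2$. Encode $f$ by listing all parities of the bits of $f(\mathfrak p)$, for each $\mathfrak p\in\Omega$. These words form $\mathcal A$, and we set $\zeta_i=f(\mathfrak q_i)$. A nonzero $f$ has at most $3\Gamma$ zeros, so the encoding is injective and (A1) holds. By Riemann–Roch, values at any $M+d-1$ rational places other than $\infty$ can be prescribed, which gives (A2).

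Let $\mathcal W$ be the ring of Witt vectors of length $l$ over $\mathbb F_q$, and let $\langle\cdot\rangle$ denote the Teichmüller lift. Any $\mathcal W$-linear combination of lifts $\langle f\rangle$ is a Witt vector of functions. By the weighted homogeneity of Witt addition, its component $e$ lies in $\mathcal L(2^e\cdot3\Gamma\infty)$ for $0\le e<l$. Since $|\Omega|>2^{l-1}\cdot3\Gamma$, a combination that vanishes on $\Omega$ also vanishes at $\mathfrak q_i$. The Galois ring $\mathcal W$ is self-injective, so there are $\mu_{i\mathfrak p}\in\mathcal W$ such that, for all $f$,
$$\langle f(\mathfrak q_i)\rangle=\sum_{\mathfrak p\in\Omega}\mu_{i\mathfrak p}\langle f(\mathfrak p)\rangle .$$

Apply an additive map $\pi:\mathcal W\to\mathbb Z_{2^l}$ with $\pi(1)=1$. The left side becomes $\zeta_i$. It remains to show that each function $z\mapsto\pi(\mu\langle z\rangle)$ is an integer combination of parities of the bits $z_a$ of $z$.

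We have $\langle z\rangle=(\sum_az_ae_a)^{2^{l-1}}$, where the $e_a$ lift the $2^{l-1}$th roots of the basis elements. The coefficient of $z^I$ is a combination of multinomial coefficients with $|I|$ positive parts summing to $2^{l-1}$. By Legendre's formula each is divisible by $2^{|I|-1}$. So the function lies in $\mathcal P_l$, and (A3) follows from (2). ∎

## 3 Adding $X$-Stabilizers

A decomposition of $U$ into $\tau$ rotations already uses the least possible number of qubits, but it detects no errors. We keep these qubits and add the columns of a classical parity-check matrix as $X$-stabilizer data. The phase error that results has a short decomposition, so we can afford to cancel it with Lemma 3.

**Theorem 4.** For all $k,d\ge2$ and every $k$-qubit diagonal gate $U$ at level $l$,
$$N_d(U)\le\tau(U)+O\big(k^{l-2}\Lambda+d\big).$$

*Proof.* Let $P$ be the phase polynomial of $U$. First suppose that $\Lambda<k$. Put $\tau=\tau(U)$ and write $\sigma(U)=\sum_{j\le\tau}v(a_j)$.

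If $\tau=0$, take $D=0$. Otherwise take $D=1+\lfloor(d-2)\log\tau\rfloor$, which is $O(\Lambda)$ by Lemma 1(a). Choose $s_1,\dots,s_\tau\in\mathbb F_2^D$ so that any $d-1$ or fewer are linearly independent. A greedy choice works, because each new vector must avoid at most $\tau^{d-2}<2^D$ sums. Define
$$m_j(x,r)=[a_j\cdot x+s_j\cdot r],\qquad E(x,r)=P(x)-\sum_{j=1}^\tau m_j(x,r).$$

The function $E(x,0)$ has zero signature, and $D=O(k)$. So Lemma 1(c) gives
$$E=\sum_{i=1}^Me_i\,z_i(x,r),\qquad M=O(k^{l-2}\Lambda),$$
where the $z_i$ are parities and the $e_i$ are integers. We include $x_1,\dots,x_k$ among the $z_i$, with coefficient zero if necessary.

If instead $\Lambda=k$, use no $m_j$ and set $D=0$ and $E=P$. Lemma 1(b) then gives the same bound on $M$.

Take $\mathcal A$ and $\zeta$ from Lemma 3. Let $\mathcal C_1$ consist of the words
$$\big(m(x,r),\,w\big)\quad\text{with } w\in\mathcal A \text{ and } \zeta(w)=z(x,r).$$
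The label $x$ is a linear function of $w$, and every label occurs by (A2). Let $\mathcal C_2$ be the subcode with $x=0$. The CSS code with $y=0$ has $k$ logical qubits.

Now repeat coordinate $j$ of $w$ exactly $c_j$ times, where $1\le c_j\le2^l$ and $c_j\equiv\sum_ie_i\lambda_{ij}\pmod{2^l}$. The total length is at most $\tau+O(M+d)$. By (A3), a word with label $x$ has Hamming weight
$$\sum_jm_j(x,r)+\sum_jc_jw_j\equiv\sum_jm_j(x,r)+E(x,r)=P(x)\pmod{2^l}.$$
Hence $R_l^{\otimes n}$ induces exactly $U$.

If $x\neq0$ then $w\ne0$, so the $X$-distance is at least $d$ by (A1).

For the $Z$-distance, fix a label $x$ and a set $S$ of fewer than $d$ qubits. The $s_j$ indexed by $S$ are independent, so some $r$ makes all the corresponding $m_j(x,r)$ vanish. By (A2), some $w$ with $\zeta(w)=z(x,r)$ vanishes on the rest of $S$. Thus every coset of $\mathcal C_2$ in $\mathcal C_1$ contains a word that vanishes on $S$. Any vector of $\mathcal C_2^\perp$ supported on $S$ therefore lies in $\mathcal C_1^\perp$. ∎

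**Corollary 5.** Let $k\to\infty$ with $d=o(k/\log k)$. Every $U$ satisfies $N_d(U)\le(1+o(1))k^{l-1}/(l-1)!$. All but a fraction $2^{-k}$ of the diagonal gates at level $l$ satisfy
$$N_d(U)=(1+o(1))\,\tau(U).$$

*Proof.* The additive term is $o(k^{l-1})$, so the first claim follows from Lemma 1(a). The signature of a uniformly random gate is uniform on $\mathbb F_2^K$, where $K=\sum_{e=1}^l\binom ke$. At most $2^{k\tau}$ signatures have count at most $\tau$. So $\tau(U)>K/k-1=\Omega(k^{l-1})$ except with probability $2^{-k}$. ∎

**Example 1** (CNOT and $T$ circuits). For $l=3$ and $d=2$ we recover the order $\tau+O(k)$ of [9]. For any fixed $d\ge3$ the length is $\tau+O(k\log k)$. So a gate whose $T$-count grows faster than $k\log k$ can be applied with $1+o(1)$ noisy $T$ gates per ideal one. With ideal Clifford operations, every pattern of fewer than $d$ faulty $Z$ errors is detected or harmless.

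The auxiliary block is addressable, so one code can serve all targets.

**Theorem 6.** Let $K=\sum_{e=1}^l\binom ke$. There is a CSS code with $k$ logical qubits, distance at least $d$ and length at most $K+O(k^{l-1}\Lambda+d)$ on which every diagonal gate at level $l$ is induced by a tensor product of powers of $R_l$. Any CSS code with this property has length at least $K$.

*Proof.* Suppose $\Lambda<k$. Let the $a_j$ be the $K$ vectors of weight between 1 and $l$, and choose $D$ and the $s_j$ as before with $\tau=K$. Let the $z_i$ be the parities of $(x,r)$ of weight at most $l$ that involve at most $l-1$ of the $x$-variables. There are $O(k^{l-1}\Lambda)$ of them. Form $\mathcal C_1$ and $\mathcal C_2$ as before, without repetition. The distance argument is unchanged.

Given $P$, use (2) to write $P=\sum_jb_j[a_j\cdot x]$. The function $E=P-\sum_jb_jm_j$ vanishes at $r=0$, so each of its monomials involves at most $l-1$ of the $x$-variables. By (2) again, $E=\sum_ie_iz_i$. Apply $R_l^{b_j}$ to the qubit $m_j$, and apply $R_l$ with exponent $\sum_ie_i\lambda_{ij}$ to auxiliary qubit $j$. This induces the target.

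If $\Lambda=k$, omit the $m_j$ and let the $z_i$ be all parities of $x$ of weight at most $l$.

Finally, every induced signature lies in the span of the $v(p_j)$, which proves $n\ge K$. ∎

For $d=o(k/\log k)$ this length is $(1+o(1))k^l/l!$.

## 4 Bounding the Length from Below

We now show that the additive term in Theorem 4 is necessary.

**Theorem 7.** For every $\varepsilon\in(0,1)$ there is a $c>0$ with the following property. Let $d\ge2$ and $1\le\tau\le c\,k^{l-2}\Lambda$. Let $U$ have phase polynomial $\sum_{j\le\tau}[a_j\cdot x]$, with the $a_j\in\mathbb F_2^k$ independent and uniform. Then
$$N'_d(U)>(2-\varepsilon)\tau$$
with probability $1-o(1)$ as $k\to\infty$, uniformly in $d$ and $\tau$.

The proof compares two counts. Each random rotation contributes almost $k$ bits to the signature, while each qubit of a short protected code contributes at most about $k/2$ bits.

For $p\in\mathbb F_2^k$, write $\nu_{e,i}(p)=(p^I)_{I\subseteq[i],\,|I|\le e}$. The first lemma is a weak form of Wei's theorem on generalized Hamming weights [16], which was used in a similar way in [17].

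**Lemma 8.** Let $h\ge1$, and let $W$ be a subspace with $\dim W<\binom he$. For uniform $p$, we have $\Pr[\nu_{e,i}(p)\in W]<4^h2^{-i}$.

*Proof.* Suppose the set $Y$ of $p\in\mathbb F_2^i$ with $\nu_{e,i}(p)\in W$ has at least $4^h$ elements. A random affine map $\mathbb F_2^i\to\mathbb F_2^h$ has pairwise independent values. By Chebyshev's inequality, the image of $Y$ misses a given point with probability less than $2^h/|Y|\le2^{-h}$. So some affine map sends $Y$ onto $\mathbb F_2^h$.

Composing it with the $\binom he$ squarefree monomials of degree $e$ gives linearly independent functions on $Y$. Each is a linear function of $\nu_{e,i}(p)$, so $\dim W\ge\binom he$. This is a contradiction. ∎

**Lemma 9.** Suppose $N'_d(U)\le n$. Then there are at most $n$ columns $(p_j,s_j)$ satisfying (Z), and nonzero $\phi_j\in\mathbb R/\mathbb Z$ with a common power-of-two denominator at most $2^ln$, such that
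$$\sum_j\phi_j\,p_j^I=\tfrac12\,\sigma_I(U)\qquad(1\le|I|\le l), \tag{3}$$
$$\sum_j\phi_j\,[b\cdot s_j]\,p_j^I=0\qquad(\text{all } b,\ |I|\le l-1). \tag{4}$$

*Proof.* Negate $\theta_j$ wherever $y_j=1$. Merge equal columns $g_j=(p_j,s_j)$ by adding their angles, and delete zero columns. Condition (Z) is inherited. With $u=(x,r)$ we have
$$\sum_j\theta_j[g_j\cdot u]\equiv Q(u)/2^l\pmod1,\qquad Q\in P(x)+2\mathcal P_{l-1}. \tag{5}$$
The $g_j$ are distinct and nonzero, so Fourier inversion shows that every $\theta_j$ is dyadic.

Let $2^L$ be the largest denominator, and suppose $L>l$. Let $F$ be the set of columns that attain it. Multiply (5) by $2^L$ and take signatures at level $L$. This gives $\sum_{j\in F}g_j^I=0$ in $\mathbb F_2$ for $1\le|I|\le L$.

On the other hand, some product of at most $1+\log|F|$ affine forms vanishes at $0$ and is nonzero at exactly one point of $F$. To find it, start with a linear form that is nonzero somewhere on $F$. Then repeatedly multiply by a form that keeps at least one, and at most half, of the surviving points. Hence $L<1+\log n$. In all cases $2^L\le2^ln$.

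Put $\phi_j=2^{l-1}\theta_j\bmod1$, and discard the columns with $\phi_j=0$. Expand (5) using (2), compare the coefficients of $u^I$, and multiply by $2^{l-|I|}$. This gives
$$\sum_j\phi_jg_j^I=\tfrac12\sigma_I(Q)\qquad(1\le|I|\le l).$$
Monomials in $x$ alone give (3). Monomials with one $r$-variable have $\sigma_I(Q)=0$. They give (4), since for $b\ne0$ we may choose a basis in which $[b\cdot s_j]$ is a coordinate of $s_j$. ∎

**Lemma 10.** For every $\eta\in(0,1/10)$ there is a $c'>0$ such that the following holds for large $k$. If $d\ge2$ and $1\le n\le c'k^{l-2}\Lambda$, then the gates with $N'_d(U)\le n$ have at most $2^{(1/2+5\eta)kn}$ distinct signatures.

*Proof.* Set
$$h=\lfloor\eta k\rfloor,\qquad B=\binom h{l-2},\qquad D=\Big\lceil\frac n{\eta B}\Big\rceil,\qquad\kappa=\frac\eta{10l}.$$
Choose $c'\le1$ so small that $D\le\lceil\kappa\Lambda\rceil$ for large $k$. Note that $n+1\le k^l$.

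Take the columns from Lemma 9. Repeatedly remove a *group* of $D$ columns whose $s_j$ are linearly independent. Let $R$ be the set that remains, so its $s_j$ span fewer than $D$ dimensions. List the grouped columns first, group by group, and let $m$ be their number.

*Step 1: the remaining columns have a short description.* If $D=1$, then $s_j=0$ on $R$, and (Z) gives $p_j=0$ on $R$.

Suppose $D\ge2$. Then $d\ge3$ and $D\le2\kappa\Lambda\le2\kappa(d-1)\log k$. So $t=\lceil2D/\log k\rceil$ satisfies $2t\le d-1$. Let $J\subseteq R$ be maximal such that any $2t$ or fewer of its $s_j$ are independent.

Sums over distinct $t$-subsets of $J$ are distinct, so $\binom{|J|}t\le2^D\le k^{t/2}$. Hence $|J|\le t\sqrt k\le D\sqrt k$. Since $n>\eta BD/2=\Omega(Dk)$, we get $|J|=o(n)$.

For $j\in R\setminus J$, maximality shows that $s_j$ is a sum over at most $2t-1$ members of $J$. By (Z), $p_j$ is the corresponding sum. So all the $p_j$ with $j\in R$ can be specified in
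$$n+k|J|+2tn\log(n+1)\le(8l\kappa+o(1))\,kn$$
bits.

*Step 2: shortening the stabilizer data.* Let $D'=D+\lceil\log(n+1)\rceil$. A random linear map into $\mathbb F_2^{D'}$ fails to be injective on the span of a given group with probability less than $1/(n+1)$. So some linear map $s_j\mapsto\bar s_j$ keeps every group independent. Equation (4) holds with $\bar s_j$ in place of $s_j$.

A *frame* consists of the number of columns, the number $m$, all the $\phi_j$ and $\bar s_j$, and the $p_j$ with $j\in R$. By Step 1 there are at most $2^{(8l\kappa+\kappa+o(1))kn}\le2^{\eta kn}$ frames. By (3), a frame and the vectors $p_1,\dots,p_m$ determine the signature.

Fix a frame, and choose $p_1,\dots,p_m$ independently and uniformly. It suffices to prove
$$\Pr[(4)\text{ holds}]\le2\cdot2^{-(1/2-3\eta-o(1))km}. \tag{6}$$
For $0\le i<k$, define
$$\xi_{j,i}=\bar s_j\otimes\nu_{l-2,i}(p_j),\qquad\rho_i=\operatorname{rank}_{\mathbb F_2}\{\xi_{1,i},\dots,\xi_{m,i}\}.$$
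We consider separately the cases where $\sum_i\rho_i$ is large and small.

*Step 3: large rank.* Condition on the first $i$ coordinates of all the $p_j$, which determine $\rho_i$. The equations (4) with $\max I=i+1$ prescribe the value of
$$\sum_{j\le m}\phi_j\,p_{j,i+1}\,\xi_{j,i}\pmod1,$$
where $\xi_{j,i}$ is read as a vector of integers $0$ and $1$.

The matrix with columns $\xi_{j,i}$ has a $\rho_i\times\rho_i$ minor with odd determinant. That submatrix is injective on vectors of dyadic rationals modulo 1. Since each $\phi_j$ is nonzero, $\rho_i$ of the bits $p_{j,i+1}$ are determined by the others. So these equations hold with conditional probability at most $2^{-\rho_i}$.

Iterating over $i$ gives $\mathbb E\big[\mathbf 1_{(4)}\,2^{\sum_i\rho_i}\big]\le1$. Therefore
$$\Pr\Big[(4)\text{ holds and }\sum_i\rho_i\ge km/2\Big]\le2^{-km/2}. \tag{7}$$

*Step 4: small rank.* Call a pair $(j,i)$ *dependent* if $\xi_{j,i}$ lies in the span of the $\xi_{j',i}$ with $j'<j$. If $\sum_i\rho_i<km/2$, then more than $km/2$ pairs are dependent.

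Fix $i$ and a group. Let $W$ be the span of the $\xi_{j',i}$ from earlier groups, and let $\mathcal V$ be the ambient space of $\nu_{l-2,i}$. For $j$ in the group, put
$$W_{j,i}=\Big\{w\in\mathcal V:\ \bar s_j\otimes w\in W+\sum_{j'<j\text{ in the group}}\bar s_{j'}\otimes\mathcal V\Big\}.$$
This space is determined by the frame and the earlier groups. If $(j,i)$ is dependent, then $\nu_{l-2,i}(p_j)\in W_{j,i}$.

The $\bar s_j$ in the group are independent. So the $W_{j,i}$ are isomorphic to the successive quotients of $W\cap\sum_{j'\le j}\bar s_{j'}\otimes\mathcal V$, with the sum taken within the group. Their dimensions therefore add up to at most $\dim W\le n$.

Call $(j,i)$ *exceptional* if $\dim W_{j,i}\ge B$. For each $i$, a group has at most $n/B\le\eta D$ exceptional members. So there are at most $\eta km$ exceptional pairs in total.

Let $X_j$ count the $i$ for which $(j,i)$ is not exceptional and $\nu_{l-2,i}(p_j)\in W_{j,i}$. If $X_j\ge a\ge1$, then one such $i$ is at least $a-1$. By Lemma 8,
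$$\Pr[X_j\ge a\mid p_1,\dots,p_{j-1}]\le\sum_{i\ge a-1}4^h2^{-i}=4^{h+1}2^{-a}.$$
Hence $\mathbb E[2^{X_j}\mid p_1,\dots,p_{j-1}]\le(k+1)4^{h+1}$.

The event $\sum_i\rho_i<km/2$ forces $\sum_jX_j\ge(1/2-\eta)km$. By Markov's inequality its probability is at most
$$\big((k+1)4^{h+1}\big)^m\,2^{-(1/2-\eta)km}=2^{-(1/2-3\eta-o(1))km}.$$
Together with (7), this proves (6).

Each frame therefore admits at most $2^{1+(1/2+3\eta+o(1))kn}$ choices of $p_1,\dots,p_m$. Multiplying by the number of frames proves the lemma. ∎

*Proof of Theorem 7.* Let $\eta=\varepsilon/44$, $k_0=\lceil\eta k\rceil$ and $h=\lfloor k_0/4\rfloor$. Choose $c\le c'/2$ so small that $ck^{l-1}<\binom h{l-1}$ for large $k$. By Lemma 8, the vectors $\nu_{l-1,k_0}(a_j)$ are linearly independent except with probability $\tau2^{-k_0/2}=o(1)$.

Condition on the first $k_0$ coordinates of the $a_j$, and assume this independence. For each $i>k_0$, the entries
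$$\sigma_{I\cup\{i\}}(U)=\sum_ja_{j,i}\,a_j^I,\qquad I\subseteq[k_0],\ |I|\le l-1,$$
determine all the bits $a_{j,i}$. So each signature has conditional probability at most $2^{-(k-k_0)\tau}$.

Apply Lemma 10 with $n=\lfloor(2-\varepsilon)\tau\rfloor$. The conditional probability that $N'_d(U)\le n$ is at most
$$2^{(1/2+5\eta)(2-\varepsilon)k\tau-(k-k_0)\tau}\le2^{-(\varepsilon k/4-1)\tau}=o(1).\qquad∎$$

**Corollary 11.** For fixed $l\ge3$ and all $k,d\ge2$,
$$\max_U\big(N_d(U)-\tau(U)\big)=\Theta\big(k^{l-2}\Lambda+d\big),$$
where $U$ ranges over the $k$-qubit diagonal gates at level $l$. The same holds with $N'_d$ in place of $N_d$.

*Proof.* The upper bound is Theorem 4. For large $k$, apply Theorem 7 with $\varepsilon=1/2$ and $\tau=\lfloor ck^{l-2}\Lambda\rfloor$. It gives a gate with $\tau(U)\le\tau$ and $N'_d(U)>3\tau/2$, so the maximum is $\Omega(k^{l-2}\Lambda)$. A single rotation has $\tau(U)=1$ and $N'_d(U)\ge d$, so the maximum is also at least $d-1$. This second bound also covers bounded $k$. ∎

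**Example 1** (Continued). For $l=3$, the worst-case cost of protection is $\Theta(k)$ at distance 2. It is $\Theta(kd\log k)$ for $3\le d\le k/\log k$, and $\Theta(k^2+d)$ beyond that. For fixed $d\ge3$, a random circuit with $\tau$ $T$ gates needs $(2-o(1))\tau$ qubits or more when $\tau=o(k\log k)$. It needs at most $(1+o(1))\tau$ when $\tau/(k\log k)\to\infty$.

## 5 Conclusion

We have determined, up to a constant depending on the level, the worst-case number of extra qubits needed to realize a diagonal gate transversally at distance $d$. Inadmissible $X$-stabilizers can be added at additive cost, and a counting argument shows that the order of this cost is optimal. For almost every target and $d=o(k/\log k)$, the resulting codes are asymptotically the shortest among CSS codes that use physical powers of $R_l$.

The results are asymptotic. The constant inherited from the auxiliary block is large, and the codes have dense checks. It remains open to find the best constant in (1), to replace the factor 2 in Theorem 7 by its true value, and to obtain additive overhead with sparse checks.
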